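\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Trapping and escape in planar Gaussian flows]{Trapping and escape of particles carried by planar Gaussian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles in a steady incompressible planar flow travel along the level lines of a stream function. For isotropic random flows of mean zero these lines are expected to be closed. We study Gaussian flows whose stream function is not stationary and show that all streamlines are bounded when the large-scale energy satisfies an explicit integral test. This covers the curl of the free field and all power-law spectra. Under a weak regularity assumption the test is also necessary. In particular, there are smooth isotropic Gaussian flows, with mean zero and correlations tending to zero, in which a positive fraction of the particles escapes to infinity.
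\end{abstract}

\maketitle

\section{Introduction}

A classical question in the theory of turbulent transport is whether a particle released in a frozen random flow can travel arbitrarily far. In the plane an incompressible velocity field has the form $u=\nabla^{\perp}\psi=(-\partial_2\psi,\partial_1\psi)$, and the stream function $\psi$ is conserved by
\begin{equation}
\dot X_t=u(X_t),\qquad X_0=x\in\mathbb{R}^2. \label{flow}
\end{equation}
The question is therefore one about the level lines of a random function. Trapping was observed in Kraichnan's simulations of 1970 \cite{Kr}. The picture which has prevailed since is that, for an isotropic flow without mean drift, almost every streamline is closed. Much of the physical theory of transport at small diffusivity is built on it; see \cite{Is, IK} and, for a mathematical discussion of trapping with power-law spectra, \cite{AEA}.

We recall what percolation theory has to say. Following Molchanov and Stepanov \cite{MS}, Alexander \cite{Al} proved that all level lines are bounded for a large class of stationary, positively correlated fields. Box-crossing estimates for smooth Gaussian fields were first obtained by Beffara and Gayet \cite{BG}. Positive correlation was removed by Muirhead, Rivera and Vanneuville \cite{MRV}, who showed, under symmetry and a very mild decay of correlations, that all level lines of non-zero height are bounded. This implies that almost every streamline is closed. In all these results the stream function itself is stationary.

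Our interest is in the complementary case, where the velocity is stationary but the variance of $\psi(x)-\psi(0)$ is unbounded. The best known example is the curl of the smoothed Gaussian free field \cite{TV, CHT}, and every spectrum which is more singular at the origin belongs here too. There is then no distinguished level, and no decay of the correlations of $\psi$ to work with. We know of no general result in this case.

The purpose of this paper is to decide when trapping holds for such flows. Write $\mathcal{E}(R)$ for the part of the energy $\mathbb{E}|u(0)|^2$ carried by wave numbers $|k|\le 1/R$, and set
\begin{equation}
\mathcal{I}=\int^{\infty}\frac{\log\left(1/\mathcal{E}(R)\right)}{R\,\log R\,(\log\log R)^2}\,dR. \label{test}
\end{equation}
For smooth isotropic Gaussian flows with non-stationary stream function we prove the following.

\begin{itemize}
\item If $\mathcal{I}=\infty$ then, almost surely, every streamline is bounded and almost every streamline is closed. Nothing else is assumed about the spectrum. It is enough that $\mathcal{E}(R)\le(\log R)^{-b}$ for some $b>0$ and all large $R$.

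\item If $\mathcal{I}<\infty$ and the spectrum is not too irregular (monotonicity of the energy per octave suffices), then every level of $\psi$ contains an unbounded line. A positive fraction of the particles escapes, with zero asymptotic velocity.
\end{itemize}

For instance, if $\mathcal{E}(R)=\exp(-(\log\log R)^b)$ for large $R$, then trapping holds if and only if $b\ge1$. Isotropy, mean zero and mixing are thus not sufficient for trapping.

The reason for the transition is simple. The velocity at the origin, averaged over scale $R$, is a planar Brownian motion evaluated at a time proportional to $\mathcal{E}(R)$. If this average dominates the fluctuations at scale $R$, the level lines at that scale are nearly straight. They can close up only when the Brownian motion comes close to zero, and (\ref{test}) is a form of Spitzer's test \cite{Sp} for this to happen infinitely often. When small scales dominate we need crossing estimates instead. We obtain them from Tassion's argument \cite{Ta}, with the FKG inequality replaced by concentration of crossing heights, an idea due to \cite{MRV}. In both regimes a radial Cameron--Martin shift then raises a circuit above the value of $\psi$ at its centre.

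The precise statement is Theorem \ref{main}. Some questions which we leave open are mentioned at the end of the last section.

\section{Preliminaries on Gaussian stream functions}

\subsection{Spectral representation}

Let $\rho$ be a rotation invariant Borel measure on $\mathbb{R}^2\setminus\{0\}$. Our \textbf{standing assumption} is
\begin{equation}
\int\left(|k|^2+|k|^6\right)d\rho<\infty,\qquad \rho(\mathbb{R}^2\setminus\{0\})=\infty. \label{standing}
\end{equation}
With $W$ a Hermitian complex Gaussian white noise of intensity $\rho$, put
\begin{equation*}
\psi(x)=\int\left(e^{ik\cdot x}-1\right)W(dk),\qquad u=\nabla^{\perp}\psi .
\end{equation*}
By the first part of (\ref{standing}), $\psi$ has a $C^2$ version and $u$ is a centered, stationary, isotropic Gaussian field. Since $u$ grows at most linearly, (\ref{flow}) has global solutions. The second part of (\ref{standing}) says that $\psi$ cannot be made stationary by adding a random constant. The spectral measure of $u$ has no atoms, so $u$ is ergodic. For every isometry $g$ of the plane, the fields $\pm\left(\psi\circ g-\psi(g0)\right)$ have the law of $\psi$.

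We write $c,C,\dots$ for positive constants which may depend on $\rho$, but never on the scale. Set
\begin{equation*}
\mathcal{E}(R)=\int_{|k|\le1/R}|k|^2d\rho,\qquad \sigma(R)^2=\int\min(1,R|k|)^2d\rho .
\end{equation*}
Then $\mathcal{E}$ is positive and decreases to zero, $\sigma$ increases to infinity, and
\begin{equation*}
\sigma(\lambda R)\le\lambda\sigma(R)\quad(\lambda\ge1),\qquad \mathbb{E}\psi(x)^2\le4\sigma(|x|)^2 .
\end{equation*}
For $j\ge0$ let $A_j=\{2^{-j-1}<|k|\le2^{-j}\}$ and
\begin{equation*}
e_j=\int_{A_j}|k|^2d\rho,\qquad t_j=\sum_{i\ge j}e_i=\mathcal{E}(2^j),\qquad \sigma_j=\sigma(2^j).
\end{equation*}
Thus $e_j$ is the energy in the $j$th octave. The coarse-grained gradient at the origin is
\begin{equation*}
B_j=\int_{|k|\le2^{-j}}ik\,W(dk)\in\mathbb{R}^2 .
\end{equation*}
The differences $B_j-B_{j+1}$ are independent, with covariance $e_j/2$ times the identity. Hence $(B_j)$ has the law of a standard planar Brownian motion sampled at the times $t_j/2$.

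It is convenient to group the octaves into \textit{epochs}. Let $j_0=0$, and define
\begin{equation*}
\tau_n=t_{j_n},\qquad j_{n+1}=\min\{j>j_n:t_j\le\tau_n/2\},\qquad I_n=\{j_n,\dots,j_{n+1}-1\}.
\end{equation*}
Then $\tau_n/2<t_j\le\tau_n$ for $j\in I_n$, and $\sum_{j\in I_n}e_j\ge\tau_n/2$.

\begin{lemma}\label{LemTest}
(i) If $\mathcal{I}<\infty$ then $\sum_n1/\log(2+j_n)<\infty$ and $\log(1/t_j)=o(\log j)$.\newline
(ii) If $\mathcal{I}=\infty$ and $\inf_n\tau_{n+1}/\tau_n>0$, then $\sum_n1/\log(2+j_n)=\infty$.
\end{lemma}

\begin{proof}
By monotonicity, $\mathcal{I}$ is finite if and only if $\sum_{j\ge2}\log(1/t_j)/(j\log^2j)$ converges. Let $n(j)$ be the index of the epoch containing $j$. We always have $\log(1/t_j)\ge n(j)\log2-C$, and in case (ii) we have $\log(1/t_j)\le C(n(j)+1)$. Now
\begin{equation*}
\sum_{j\ge2}\frac{n(j)}{j\log^2j}=\sum_{n\ge1}\ \sum_{j\ge\max(2,j_n)}\frac1{j\log^2j}\asymp\sum_{n\ge1}\frac1{\log(2+j_n)} ,
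\end{equation*}
which proves both statements about this series. Finally, for large $j$ the tail of the first series, starting at $j$, is at least $c\log(1/t_j)/\log j$. This gives the rest of (i).
\end{proof}

\subsection{Cameron--Martin shifts}

The Cameron--Martin space $\mathcal{H}$ consists of the functions $h(x)=\int(e^{ik\cdot x}-1)g\,d\rho$ with Hermitian $g\in L^2(\rho)$, and $|h|_{\mathcal{H}}=|g|_{L^2(\rho)}$. Adding $h$ to $\psi$ amounts to adding $g\,d\rho$ to $W$. Besides Borell's concentration inequality we use the following standard facts; see \cite{Bo}, and \cite{Kh, Si} for (G3).

\begin{itemize}
\item[(G1)] If $F$ is $1$-Lipschitz for the supremum norm on a compact set $D$, then $\mathrm{Var}\,F(\psi)\le\sup_{x\in D}\mathbb{E}\psi(x)^2$.
\item[(G2)] For every measurable $S$ and $h\in\mathcal{H}$ one has $\mathbb{P}(\psi\in S)\ge e^{-|h|_{\mathcal{H}}^2}\,\mathbb{P}(\psi+h\in S)^2$. If $S$ is symmetric, then $\mathbb{P}(\psi\in S+h)\ge e^{-|h|_{\mathcal{H}}^2/2}\,\mathbb{P}(\psi\in S)$.
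\item[(G3)] If $Z$ is a measurable linear functional and $S$ is symmetric and convex, then $\mathbb{P}(|Z|\le a,\ \psi\in S)\ge\mathbb{P}(|Z|\le a)\,\mathbb{P}(\psi\in S)$.
\end{itemize}

\begin{lemma}\label{LemShift}
Let $A\subset\{|k|>1/(2R)\}$ be rotation invariant, with $\rho(A)>0$. There is $h_A\in\mathcal{H}$ of norm one such that
\begin{equation*}
h_A(x)\ge c\,\rho(A)^{1/2}\quad\text{for all }|x|\ge R,
\end{equation*}
and such that adding a multiple of $h_A$ to $\psi$ changes none of the $B_j$.
\end{lemma}

\begin{proof}
Take $g=-\rho(A)^{-1/2}1_A$. Averaging over angles gives
\begin{equation*}
h_A(x)=\rho(A)^{-1/2}\int_A\left(1-J_0(|k||x|)\right)d\rho ,
\end{equation*}
and the Bessel function satisfies $\sup_{t\ge1/2}J_0(t)<1$. The last assertion holds because $kg(k)$ is odd.
\end{proof}

\subsection{Affine approximation}

The next lemma measures how far $\psi$ is from a linear function at scale $2^j$. Put
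\begin{equation*}
M_j=2^{-j}\sup_{|x|\le2^{j+2}}\left|\psi(x)-B_j\cdot x\right|,\qquad
\delta_j^2=2^{-j}+\sum_{i\ge0}2^{-|i-j|}e_i .
\end{equation*}

\begin{lemma}\label{LemAffine}
We have $\mathbb{E}M_j\le C\delta_j$, and $\mathbb{P}\left(M_j>C(1+\lambda)\delta_j\right)\le e^{-\lambda^2}$ for $\lambda\ge0$.
\end{lemma}

\begin{proof}
Let $A_{-1}=\{|k|>1\}$. For $i\ge-1$ let $\varphi_i(x)=\int_{A_i}e^{ik\cdot x}W(dk)$, which is a stationary field. Then
\begin{equation*}
\psi(x)-B_j\cdot x=\sum_{i<j}\left(\varphi_i(x)-\varphi_i(0)\right)+\sum_{i\ge j}\left(\varphi_i(x)-\varphi_i(0)-\nabla\varphi_i(0)\cdot x\right).
\end{equation*}
For $i\ge0$ we have $\mathbb{E}|\nabla^m\varphi_i(0)|^2\le C_m4^{(1-m)i}e_i$. By Sobolev embedding, on any disc of radius $2^{i+2}$,
\begin{equation*}
\mathbb{E}\sup|\varphi_i|\le C2^i\sqrt{e_i},\qquad \mathbb{E}\sup|\nabla^2\varphi_i|\le C2^{-i}\sqrt{e_i}.
\end{equation*}
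If $0\le i<j$, cover $\{|x|\le2^{j+2}\}$ by $C4^{j-i}$ such discs. By Borell's inequality the $i$th term has expected supremum at most $C2^i\sqrt{(j-i)e_i}$. In the same way the term $i=-1$ contributes at most $C\sqrt{j+1}$. If $i\ge j$, Taylor's formula gives the bound $C4^j2^{-i}\sqrt{e_i}$. Therefore
\begin{equation*}
\mathbb{E}M_j\le C2^{-j}\sqrt{j+1}+C\sum_{i\ge0}2^{-|i-j|}\sqrt{(1+|i-j|)e_i}\le C\delta_j
\end{equation*}
by Cauchy--Schwarz. The tail estimate is again Borell's inequality.
\end{proof}

\section{Circuits generated by Gaussian stream functions}

Let $\mathcal{T}$ be the event that, for every real $\ell$, all connected components of $\{\psi<\ell\}$ are bounded. It depends only on $u$ and is translation invariant, so its probability is $0$ or $1$. It occurs if there are compact sets $\Gamma_n$, separating larger and larger discs about the origin from infinity, with $\min_{\Gamma_n}\psi\to\infty$. We construct such sets in two ways, according to the growth of $\sigma$.

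\subsection{Crossing heights}

\begin{definition}
A pattern is a non-empty family $\mathcal{A}$ of non-empty compact sets, all contained in one bounded set. Its height and its mean height are
\begin{equation*}
T(\mathcal{A})=\sup_{\Gamma\in\mathcal{A}}\min_{\Gamma}\psi,\qquad m(\mathcal{A})=\mathbb{E}\,T(\mathcal{A}).
\end{equation*}
\end{definition}

Adding a constant to $\psi$ adds the same constant to $T$. Since $\psi$ is centered, $m$ is invariant under all isometries of the plane. For patterns within distance $10s$ of the origin, (G1) gives
\begin{equation}
\mathrm{Var}\,T(\mathcal{A})\le C\sigma(s)^2 . \label{var}
\end{equation}
This yields two rules for such patterns.

\textit{Gluing.} Suppose that $\Gamma_1\cup\dots\cup\Gamma_N$ contains a member of $\mathcal{A}$ whenever $\Gamma_i\in\mathcal{A}_i$ for all $i$. Then $T(\mathcal{A})\ge\min_iT(\mathcal{A}_i)$, and hence
\begin{equation*}
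m(\mathcal{A})\ge\min_im(\mathcal{A}_i)-CN\sigma(s).
\end{equation*}

\textit{Splitting.} If $\mathcal{A}=\mathcal{A}_1\cup\mathcal{A}_2$, then $T(\mathcal{A})=\max_iT(\mathcal{A}_i)$, and hence
\begin{equation*}
\max_im(\mathcal{A}_i)\ge m(\mathcal{A})-C\sigma(s).
\end{equation*}

By planar duality, the height of the left-right crossings of a square for $\psi$ is minus the height of its top-bottom crossings for $-\psi$. By symmetry, the crossings of a square therefore have mean height zero.

Let $r(s)\le0$ be the mean height of the crossings of a $2s\times s$ rectangle in the long direction. Three such crossings and two crossings of squares glue to a crossing of a $4s\times s$ rectangle. Consequently
\begin{equation}
r(s')\ge r(s)-C\sigma(s')\qquad\text{for }s\le s'\le2s. \label{step}
\end{equation}
The geometry in the next proof is that of Tassion \cite{Ta}.

\begin{proposition}\label{PropRSW}
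There is a constant $C$ such that $r(s)\ge-C\sigma(s)$ for arbitrarily large $s$.
\end{proposition}

\begin{proof}
Let $\mathcal{P}_s(\alpha,\beta)$ consist of the paths in $[-s/2,s/2]^2$ from the left side to $\{s/2\}\times[\alpha,\beta]$. Its mean height is continuous in $\alpha$ and $\beta$, since a path can be prolonged along the right side. Splitting twice, and using reflection symmetry, we find $C_1$ such that $m(\mathcal{P}_s(0,s/2))\ge-C_1\sigma(s)$ and
\begin{equation*}
\max\left\{m(\mathcal{P}_s(0,\alpha)),\ m(\mathcal{P}_s(\alpha,s/2))\right\}\ge-C_1\sigma(s),\qquad0\le\alpha\le s/2 .
\end{equation*}
Let $\alpha_s$ be the largest $\alpha\in[0,s/4]$ with $m(\mathcal{P}_s(\alpha,s/2))\ge-C_1\sigma(s)$. By continuity,
\begin{equation}
\alpha_s<s/4\quad\Longrightarrow\quad m(\mathcal{P}_s(0,\alpha_s))\ge-C_1\sigma(s). \label{alpha}
\end{equation}
Let $\mathcal{X}_s$ consist of the path-connected compact subsets of the square which meet all four segments $\{\pm s/2\}\times\pm[\alpha_s,s/2]$. Gluing four reflected copies of $\mathcal{P}_s(\alpha_s,s/2)$ to a top-bottom crossing shows that $m(\mathcal{X}_s)\ge-C\sigma(s)$.

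We claim that $r(s)\ge-C\sigma(s)$ in each of the following two cases.

(a) $\alpha_s=s/4$. Take a member of $\mathcal{X}_s$ and a member of its vertical translate by $s/4$. Both lie in the half-plane $x_1\ge-s/2$, and they join interlaced pairs of points on its boundary. Hence they meet. Nine consecutive translates thus glue to a vertical crossing of an $s\times2s$ rectangle.

(b) $\alpha_s<s/4$ and $\alpha_s\le2\alpha_{2s/3}$. Write $\alpha'=\alpha_{2s/3}$. Take a member $\Gamma$ of $\mathcal{X}_{2s/3}$; it lies in $[-s/3,s/3]^2$. Translate $\mathcal{P}_s(0,\alpha_s)$ by $(-s/6,-\alpha_s/2)$. A member of the translated pattern stays in the half-plane $x_1\le s/3$, starts on the line $x_1=-2s/3$ and ends in $\{s/3\}\times[-\alpha',\alpha']$. It must meet $\Gamma$, because $\Gamma$ joins two points of the line $x_1=s/3$ on either side of this segment. The same is true of the mirror image of this pattern in the vertical axis. All three sets lie in one horizontal strip of height $s$, so they glue to a long crossing of a $(4s/3)\times s$ rectangle. By (\ref{alpha}), such crossings have mean height at least $-C\sigma(s)$. Three of them and two crossings of squares glue to a crossing of a $2s\times s$ rectangle.

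It remains to see that (a) or (b) holds for infinitely many $s=s_n=(3/2)^n$. Otherwise $2\alpha_{s_{n-1}}<\alpha_{s_n}<s_n/4$ for all large $n$. Then $\alpha_{s_n}$ is eventually positive and grows at least like $2^n$, which is incompatible with the upper bound.
\end{proof}

\subsection{Slowly growing variance}

\begin{proposition}\label{PropSlow}
If $\sigma_{j+1}<\frac32\sigma_j$ for infinitely many $j$, then $\mathbb{P}(\mathcal{T})=1$.
\end{proposition}

\begin{proof}
Call $j$ slow if $\sigma_{j+1}<\frac32\sigma_j$, and put $\kappa_j=-r(2^j)/\sigma_j\ge0$. By Proposition \ref{PropRSW} and (\ref{step}), $\kappa_j$ is bounded along an infinite sequence of indices. If $j$ is not slow, (\ref{step}) gives $\kappa_{j+1}\le\frac23\kappa_j+C$. We may therefore advance from each index of this sequence to the first slow index which is not smaller, keeping a uniform bound. So $\kappa_j\le C$ for infinitely many slow $j$. Fix one of them and write $R=2^j$.

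Let $\mathcal{C}$ consist of the compact subsets of $[-2R,2R]^2\setminus(-R,R)^2$ which separate the inner square from infinity. Gluing crossings of four $4R\times R$ rectangles gives $m(\mathcal{C})\ge-C\sigma_j$. By (\ref{var}) and Chebyshev's inequality,
\begin{equation*}
\mathbb{P}\left(T(\mathcal{C})\ge-C\sigma_j\right)\ge1/2
\end{equation*}
for a larger constant $C$.

Let $A=\{|k|>1/(2R)\}$. Since $j$ is slow,
\begin{equation*}
3R^2\mathcal{E}(2R)\le\sigma_{j+1}^2-\sigma_j^2\le\tfrac54\sigma_j^2,\qquad\text{so}\qquad
\rho(A)\ge\sigma_j^2-R^2\mathcal{E}(2R)\ge\tfrac7{12}\sigma_j^2 .
\end{equation*}
By Lemma \ref{LemShift}, adding $\lambda h_A$ to $\psi$ raises $T(\mathcal{C})$ by at least $c\lambda\sigma_j$. Choose $\lambda$ large, independently of $j$. Then (G2) gives
\begin{equation*}
\mathbb{P}\left(T(\mathcal{C})>\sigma_j\right)\ge e^{-\lambda^2}/4 .
\end{equation*}
With probability at least $e^{-\lambda^2}/4$, infinitely many of these events occur. As $\sigma_j\to\infty$, we get $\mathbb{P}(\mathcal{T})>0$, and hence $\mathbb{P}(\mathcal{T})=1$.
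\end{proof}

\subsection{Rapidly growing variance}

In the remaining case the linear part $B_j\cdot x$ may be much larger than the rest of $\psi$. Cameron--Martin shifts of bounded norm are then of no use at a typical scale, and we have to wait for a scale at which $B_j$ is exceptionally small.

\begin{proposition}\label{PropFast}
If $\sigma_{j+1}\ge\frac32\sigma_j$ for all large $j$, and $\mathcal{I}=\infty$, then $\mathbb{P}(\mathcal{T})=1$.
\end{proposition}

\begin{proof}
\textit{Step 1: choice of scales.} We have $\sigma_{j+1}^2-\sigma_j^2\le3\cdot4^jt_j$, so that $4^jt_j\le\sigma_j^2\le\frac{12}5\,4^jt_j$ for large $j$. Since $\sigma_i^2\le C(4/9)^{j-i}\sigma_j^2$ for $i\le j$, it follows that
\begin{equation}
t_i\le C\,(16/9)^{j-i}\,t_j,\qquad0\le i\le j. \label{nodrop}
\end{equation}
In particular $\tau_{n+1}\ge c\tau_n$. Put $L_n=\log(2+j_{n+1})$. By Lemma \ref{LemTest}, $\sum_n1/L_n=\infty$.

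As $16/9<2$, the bound (\ref{nodrop}) also gives
\begin{equation*}
\sum_{j\in I_n}\delta_j^2\le C\Big(2^{-j_n}+\sum_{i\ge j_n}e_i+\sum_{i<j_n}2^{i-j_n}t_i\Big)\le C_2\tau_n .
\end{equation*}
Define
\begin{equation*}
I_n'=\Big\{j\in I_n:\ \delta_j^2\le4C_2\,e_j\ \text{ and }\ e_j\ge\frac{\tau_n}{8j_{n+1}}\Big\}.
\end{equation*}
The indices in $I_n$ which violate the first requirement carry energy at most $\tau_n/4$. Those which violate the second carry at most $\tau_n/8$. Hence
\begin{equation}
\tau_n/8\le\sum_{j\in I_n'}e_j\le\tau_n . \label{energy}
\end{equation}

\textit{Step 2: one scale.} For $j\in I_n'$ let
\begin{equation*}
F_j=\left\{B_j\in[-\sqrt{e_j},\sqrt{e_j}]^2\right\},\qquad
E_j=F_j\cap\Big\{\min_{|x|=2^j}\psi\ge2^j\sqrt{e_j}\Big\}.
\end{equation*}
Since $e_j\le t_j$, we have $\mathbb{P}(F_j)\asymp e_j/\tau_n$. Moreover $2^j\sqrt{e_j}\ge c2^j\delta_j\ge c2^{j/2}$, so $\mathcal{T}$ occurs if infinitely many $E_j$ occur.

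By Lemma \ref{LemAffine}, $\mathbb{P}(M_j\le C\sqrt{e_j})\ge1/2$. Apply (G3) to each of the two independent coordinates of $B_j$. This shows that the symmetric event
\begin{equation*}
S=F_j\cap\{M_j\le C\sqrt{e_j}\}
\end{equation*}
has probability at least $\mathbb{P}(F_j)/2$. On $S$ we have $|\psi|\le C2^j\sqrt{e_j}$ on the circle $|x|=2^j$. Now $\rho(A_j)\ge4^je_j$. By Lemma \ref{LemShift} there is therefore a constant $\lambda$ such that $S+\lambda h_{A_j}\subset E_j$. From the second part of (G2) we conclude that
\begin{equation}
\mathbb{P}(E_j)\asymp\mathbb{P}(F_j)\asymp e_j/\tau_n . \label{one}
\end{equation}

\textit{Step 3: two scales.} Let $i<j$ be two of the chosen indices. The vector $B_i-B_j$ is independent of $B_j$, and its density is bounded by $C/(t_i-t_j)$. Thus
\begin{equation}
\mathbb{P}(E_i\cap E_j)\le\mathbb{P}(F_i\cap F_j)\le C\,\mathbb{P}(F_j)\,\frac{e_i}{t_i-t_j}. \label{two}
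\end{equation}
Put $N_n=L_n^{-1}\sum_{j\in I_n'}1_{E_j}$. By (\ref{energy}) and (\ref{one}), $\mathbb{E}N_n\asymp1/L_n$.

Fix $j\in I_n'$. For any $d>0$, the indices $i<j$ with $d<t_i-t_j\le2d$ carry total energy at most $2d$. They contribute at most $2$ to $\sum_ie_i/(t_i-t_j)$. For $i\in I_n'$ with $i<j$ we have
\begin{equation*}
\tau_n/(8j_{n+1})\le e_i\le t_i-t_j\le\tau_n ,
\end{equation*}
so at most $CL_n$ dyadic values of $d$ are needed. Together with (\ref{two}) this gives
\begin{equation*}
\mathbb{E}N_n^2\le C/L_n .
\end{equation*}
If $i\in I_n'$ and $j\in I_{n'}'$ with $n'\ge n+2$, then $t_i-t_j\ge\tau_n/4$. So (\ref{two}) gives
\begin{equation*}
\mathbb{E}N_nN_{n'}\le C/(L_nL_{n'}).
\end{equation*}
For neighbouring epochs we use $2N_nN_{n+1}\le N_n^2+N_{n+1}^2$. Altogether, $N=\sum_{n=n_0}^{n_1}N_n$ satisfies
\begin{equation*}
\mathbb{E}N^2\le C\left(\mathbb{E}N+(\mathbb{E}N)^2\right).
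\end{equation*}
For fixed $n_0$ we have $\mathbb{E}N\to\infty$ as $n_1\to\infty$. Hence $\mathbb{P}(N>0)\ge(\mathbb{E}N)^2/\mathbb{E}N^2\ge c$ for large $n_1$, with $c$ independent of $n_0$. Infinitely many $E_j$ therefore occur with probability at least $c$, and $\mathbb{P}(\mathcal{T})=1$.
\end{proof}

\section{Existence of open streamlines for Gaussian flows}

We keep the standing assumption (\ref{standing}). A streamline is an orbit of (\ref{flow}); it is called closed if it is periodic, and open if it is unbounded. Two conditions on the spectrum are needed for the converse of the last section.

\begin{condition}\label{CondSlow}
\textbf{Slow decay of the large-scale energy:} The integral $\mathcal{I}$ in (\ref{test}) is finite.
\end{condition}

\begin{condition}\label{CondReg}
\textbf{Regularity of the spectrum:} For some $a>0$, the energy per octave satisfies $e_j=O(j^{-a})$.
\end{condition}

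Recall that $\sum_je_j<\infty$ in any case. Condition \ref{CondReg} therefore holds, with $a=1$, whenever $e_j$ is eventually monotone.

\begin{lemma}\label{LemTransient}
Under Conditions \ref{CondSlow} and \ref{CondReg}, almost surely
\begin{equation*}
M_j\le j^{-a/3}\quad\text{and}\quad|B_j|\ge j^{-a/4}\qquad\text{for all large }j.
\end{equation*}
\end{lemma}

\begin{proof}
Condition \ref{CondReg} gives $\delta_j\le Cj^{-a/2}$. The first claim follows from Lemma \ref{LemAffine}, with $\lambda=\log j$, and the Borel--Cantelli lemma.

For the second we use Spitzer's estimate \cite{Sp}. A standard planar Brownian motion started at $0$ visits the disc of radius $\varepsilon\le\sqrt{\tau}/4$ about $0$ during $[\tau/4,\tau/2]$ with probability at most $C/\log(\tau/\varepsilon^2)$. Indeed, the expected time spent in this disc during $[\tau/4,\tau]$ is at most $C\varepsilon^2$, while conditionally on such a visit it is at least $c\varepsilon^2\log(\tau/\varepsilon^2)$.

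Take $\tau=\tau_n$ and $\varepsilon=j_n^{-a/4}$. By Lemma \ref{LemTest}, $\log(1/\tau_n)=o(\log j_n)$. So, for large $n$,
\begin{equation*}
\mathbb{P}\left(|B_j|<j^{-a/4}\text{ for some }j\in I_n\right)\le C/\log j_n .
\end{equation*}
These probabilities are summable, again by Lemma \ref{LemTest}.
\end{proof}

To place the result, note that the curl of the smoothed free field has $\rho(dk)\asymp|k|^{-2}dk$ near the origin. More generally, $\rho(dk)\asymp|k|^{-2-2H}dk$ with $0\le H<1$ gives $\mathcal{E}(R)\asymp R^{2H-2}$. All these flows fall under part (i) below.

\begin{theorem}\label{main}
Let $u=\nabla^{\perp}\psi$ be the isotropic Gaussian flow associated with a measure $\rho$ satisfying (\ref{standing}).\newline
(i) If $\mathcal{I}=\infty$ then, almost surely, every connected component of every level set of $\psi$ is bounded. All streamlines are bounded, and the streamline through Lebesgue almost every point is closed.\newline
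(ii) Under Conditions \ref{CondSlow} and \ref{CondReg}, almost surely, every level set $\{\psi=\ell\}$, $\ell\in\mathbb{R}$, has an unbounded component, and the union of the open streamlines has a deterministic positive density. No open streamline has an asymptotic direction, and $X_t/t\to0$ for Lebesgue almost every starting point.\newline
In particular, under Condition \ref{CondReg}, almost every particle is trapped if and only if $\mathcal{I}=\infty$.
\end{theorem}

\begin{proof}
(i) One of Propositions \ref{PropSlow} and \ref{PropFast} applies, so $\mathcal{T}$ occurs almost surely. A component of $\{\psi=\ell\}$ is contained in a component of $\{\psi<\ell+1\}$, and is therefore bounded.

By Sard's theorem almost every $\ell$ is a regular value. For such $\ell$ the components of the level set are circles on which $u$ does not vanish, that is, closed streamlines. Almost surely $\nabla\psi\ne0$ almost everywhere, because $\nabla\psi(x)$ has a density for each $x$. The coarea formula then shows that almost every point lies on a regular level.

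(ii) Fix a sample for which the conclusion of Lemma \ref{LemTransient} holds. Comparing the linear functions $B_j\cdot x$ and $B_{j+1}\cdot x$ with $\psi$ on the circle $|x|=2^j$ gives
\begin{equation*}
|B_{j+1}-B_j|\le M_j+2M_{j+1}=o(|B_j|).
\end{equation*}
Let $x_j=2^jB_j/|B_j|$. The directions of $x_j$ and $x_{j+1}$ differ by $o(1)$. On the segment $[x_j,x_{j+1}]$ we thus have, for large $j$,
\begin{equation*}
\psi(x)\ge B_j\cdot x-2^jM_j\ge(1-o(1))\,2^j|B_j|\ge2^{j-1}j^{-a/4}.
\end{equation*}
These segments form a path to infinity along which $\psi\to+\infty$. In the same way $\psi\to-\infty$ along the path through the points $-x_j$.

Let $\ell\in\mathbb{R}$. Choose $R_0$ so large that both paths start inside the disc of radius $R_0$, and that outside this disc $\psi>\ell$ on the first path and $\psi<\ell$ on the second. Every circuit in an annulus $\{R_0\le|x|\le R\}$ which surrounds the origin meets both paths, and hence meets $\{\psi=\ell\}$. By planar duality, $\{\psi=\ell\}$ contains a continuum joining the two boundary circles. Letting $R\to\infty$, and passing to a Hausdorff limit in the one-point compactification, we see that $\{\psi=\ell\}$ has an unbounded component.

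If $\ell$ is a regular value, this component is a single open streamline. Let $O$ be the union of the open streamlines. By Sard's theorem and the coarea formula,
\begin{equation*}
\int_O|\nabla\psi|\,dx=\int_{\mathbb{R}}\mathrm{length}\left(O\cap\{\psi=\ell\}\right)d\ell>0 .
\end{equation*}
By stationarity $\mathbb{P}(0\in O)>0$. By the ergodic theorem, this number is almost surely the density of $O$.

Suppose that a streamline tends to infinity in a direction $\omega$. It crosses all large circles $|x|=2^j$, and at a crossing point
\begin{equation*}
|B_j\cdot x|\le|\ell|+2^jM_j=o(2^j|B_j|),
\end{equation*}
where $\ell$ is its level. So the line spanned by $B_j$ converges to $\omega^{\perp}$. Convergence of these lines is a tail event for the independent variables $B_j-B_{j+1}$, and the limit is tail measurable. If the event had positive probability, the limit would be a deterministic line, which contradicts rotation invariance. Hence, almost surely, no streamline has an asymptotic direction.

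Finally, since $u$ is stationary and divergence free, the process $u(X_t)$ is stationary for any fixed starting point; see for instance \cite{Zi}. By Birkhoff's theorem $X_t/t$ converges almost surely. A non-zero limit would be an asymptotic direction, so the limit is zero. Fubini's theorem completes the proof.
\end{proof}

\begin{remark}
(1) Flows as in (ii) exist, and can be taken real analytic and mixing. Let $\rho$ be absolutely continuous and compactly supported, with $\mathcal{E}(R)=\exp(-(\log\log R)^b)$ for large $R$, where $0<b<1$. Then $e_j=O(1/j)$, and the substitution $y=\log\log R$ turns (\ref{test}) into $\int^{\infty}y^{b-2}dy<\infty$. The covariance of $u$ tends to zero by the Riemann--Lebesgue lemma.\newline
(2) Condition \ref{CondReg} cannot simply be omitted. Place energy $100^{-n}$ on the circle $|k|=2^{-i_n}$, where $i_n$ increases rapidly. Then $\sigma_{j+1}<\frac32\sigma_j$ for $j=i_n$, so all streamlines are bounded by Proposition \ref{PropSlow}. Yet $\mathcal{E}$ can be made to decay as slowly as we like.
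\end{remark}

One may wonder about the case of finite $\rho$, which we have excluded. There $\sigma$ is bounded, and the circuits of Proposition \ref{PropSlow} no longer reach arbitrary heights. Closedness of almost every streamline is then given by \cite{MRV}, under the assumptions of that paper. Boundedness of \emph{every} streamline would include the zero level lines of the random plane wave, and our argument says nothing about these. We have also not found an explicit criterion for spectra which satisfy Condition \ref{CondSlow} but not Condition \ref{CondReg}. One expects it to involve the capacity of a space-time set for planar Brownian motion.

\end{document}
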